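# The backward L2 method for subdiffusion equations with arbitrarily large step ratios: error bounds in the $L_2$ and maximum norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The backward L2 discretization of the Caputo derivative of order $\alpha\in(0,1)$ is applied to linear and semilinear subdiffusion equations whose solutions behave like $t^\sigma$ near $t=0$. Kopteva and Wang obtained sharp pointwise-in-time $L_2(\Omega)$ error bounds for this method on graded meshes whose step ratios eventually lie in a small interval $[1,1+\varepsilon]$. We show that this hypothesis can be deleted. For linear problems it suffices to have the usual upper bound on the steps and any one-sided bound on their ratios. The same error bounds are proved in $L_p(\Omega)$, $2\le p\le\infty$, with no extra logarithmic factor. A counterexample shows that they can fail when the ratios are unbounded in both directions.

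## 1. Introduction

This paper concerns time stepping for parabolic equations with a Caputo derivative of order $\alpha\in(0,1)$,
$$\partial_t^\alpha u(t):=\int_0^tk(t-s)\,u'(s)\,ds,\qquad k(t):=\frac{t^{-\alpha}}{\Gamma(1-\alpha)}.\tag{1.1}$$
For a mesh $0=t_0<\dots<t_M=T$, write $I_j:=(t_{j-1},t_j)$, $\tau_j:=t_j-t_{j-1}$, $\rho_j:=\tau_j/\tau_{j-1}$ and $\tau:=\tau_1$. The backward L2 operator of Gao, Sun and Zhang [5] is
$$\delta_t^\alpha U^m:=\partial_t^\alpha(\Pi U)(t_m).\tag{1.2}$$
Here $\Pi U$ is the linear interpolant on $I_1$. On $I_j$, $j\ge2$, it is the quadratic interpolant at $t_{j-2},t_{j-1},t_j$.

Piecewise-linear interpolation gives the L1 method, which has a maximum principle on every mesh. Its pointwise-in-time errors are well understood [9, 12]. Quadratic interpolation raises the order from $2-\alpha$ to $3-\alpha$ but destroys the M-matrix structure, and the existing analyses compensate by restricting $\rho_j$.

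Most of these analyses address the forward L2 method of Lv and Xu [14]. Kopteva [10, 11] factorized that operator into two M-matrices on sufficiently smooth meshes. Quan and Wu [17] proved $H^1$ stability for ratios between about $0.46$ and $3.56$. Quan, Wang, Wang and Yang [16] recently obtained $L_2(\Omega)$ errors of order $3-\alpha$ for $0.86\le\rho_j\le1.16$.

The closest work is that of Kopteva and Wang [13], who analysed (1.2) for the problem
$$\partial_t^\alpha u+\mathcal Lu=f\ \text{ in }\Omega\times(0,T],\qquad u=0\ \text{ on }\partial\Omega,\qquad u(\cdot,0)=u_0,\tag{1.3}$$
and for its semilinear version. We keep their setting: $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, and $\mathcal Lu=-\sum_l\partial_{x_l}(a_l\,\partial_{x_l}u)+cu$ with $a_l>0$ and $c\ge0$ continuous on $\bar\Omega$. Their $L_2(\Omega)$ error bounds require a *quasi-graded* mesh,
$$\tau\simeq M^{-r},\qquad\tau_j\simeq\tau^{1/r}t_j^{1-1/r}\quad\forall j\ge1,\tag{1.4}$$
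for some $r\ge1$. They also require $1\le\rho_j\le1+\varepsilon$ after a bounded number of steps, with $\varepsilon$ sufficiently small.

In the linear case we assume only that, for some $r\ge1$ and an **arbitrary** constant $\bar\rho\ge1$,
$$\tau_j\lesssim\tau^{1/r}t_j^{1-1/r}\quad\forall j\ge1,\tag{1.5}$$
$$\text{either}\quad\rho_j\le\bar\rho\ \ \forall j\ge2\qquad\text{or}\qquad\rho_j\ge1/\bar\rho\ \ \forall j\ge2.\tag{1.6}$$
Both conditions follow from (1.4) alone.

Our argument does not use inverse monotonicity of $\delta_t^\alpha$. We write $\Pi U$ as a piecewise-linear function plus quadratic bubbles, and treat the bubbles as sources for the L1 method. The L1 response to a bubble turns out to be convex after the bubble ends. Consequently, the system for the bubble amplitudes is diagonally dominant by columns on every mesh.

The main contributions are as follows.

- The error bound of [13, Theorem 5.2] holds under (1.5) and (1.6) (Theorem 4.1). The steps may decrease, oscillate by any fixed factor, or be refined locally to any depth.
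- The same bound holds in $L_p(\Omega)$ for $2\le p\le\infty$. We know of no earlier maximum-norm bound of this type for an L2 method on graded meshes.
- The semilinear bound of [13] holds on all sufficiently fine quasi-graded meshes. For $p=\infty$ it extends to locally Lipschitz nonlinearities, such as $u-u^3$ (Theorem 5.1).
- Condition (1.6) cannot be omitted for any $\alpha\in(0,1)$ (Theorem 6.1), although it is unnecessary when there are no spatial derivatives.

We make no claim about the forward L2 method, and our constants are not uniform as $\alpha\to1$.

Section 2 proves the diagonal dominance, and Section 3 converts it into stability. Sections 4 and 5 treat linear and semilinear equations. The counterexample is in Section 6.

*Notation.* The relation $a\lesssim b$ means $a\le Cb$, and $a\simeq b$ means $a\lesssim b\lesssim a$. The constant $C$ may depend on $\alpha,\sigma,r,T,\bar\rho$ and the constants in the stated hypotheses. It does not otherwise depend on the mesh, nor on the spectral parameters $\lambda$ and $z$. We set $\omega:=-k'$ and $k_1(t):=t^{1-\alpha}/\Gamma(2-\alpha)$.

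## 2. Diagonal dominance for the discrete fractional-derivative operator

In this section the mesh is arbitrary. A mesh function $V$ with $V^0=0$ is identified with its piecewise-linear interpolant, extended by zero to $t<0$. Its slope on $I_j$ is $V_j'$, and $[V]_j:=V_j'-V'_{j-1}$, with $V_0':=0$.

Let $b_j(t):=(t-t_{j-1})(t_j-t)/\tau_j$ on $I_j$, and $b_j:=0$ elsewhere. Set $\theta_1:=0$ and $\theta_j:=\tau_j/(\tau_{j-1}+\tau_j)$ for $j\ge2$. Newton's interpolation formula gives
$$\Pi U=U-\sum_jc_jb_j,\qquad c_j:=\theta_j[U]_j.\tag{2.1}$$

Given $\lambda\ge0$ and a source $\{F^m\}$, define the *L2 solution* $U$ and the *L1 solution* $V$ by $U^0=V^0=0$ and
$$\delta_t^\alpha U^m+\lambda U^m=F^m,\qquad(\partial_t^\alpha+\lambda)V(t_m)=F^m\qquad\forall m\ge1.\tag{2.2}$$
Let $W_j$ be the L1 solution for the source $-\partial_t^\alpha b_j(t_m)$. By (2.1) and linearity,
$$U=V-\sum_jc_jW_j.\tag{2.3}$$
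Applying $\theta_i[\,\cdot\,]_i$ yields a closed system for the amplitudes:
$$\bigl(1+\theta_i[W_i]_i\bigr)c_i+\sum_{j<i}\theta_i[W_j]_i\,c_j=\theta_i[V]_i.\tag{2.4}$$
The rest of this section proves the following property of (2.4).

**Theorem 2.1 (diagonal dominance).** *Let $\lambda\ge0$ and $\bar\theta:=\max_i\theta_i$. On any mesh, $[W_j]_j>0$ and, for $j<M$,*
$$\sum_{i>j}\theta_i\bigl|[W_j]_i\bigr|\le1-(1-\alpha)^2\max\bigl\{1-\bar\theta,\ \theta_{j+1},\ [W_j]_j\bigr\}.\tag{2.5}$$
*Under (1.6), this sum is at most $1-\mu$ with $\mu:=(1-\alpha)^2/(1+\bar\rho)$. If $\lambda=0$, then on every mesh it is at most $1-\mu$ with $\mu:=\alpha(1-\alpha)^2/2$.*

### 2.1. Preliminaries

Let $Z$ be Lipschitz and vanish for $t\le0$. Integration by parts gives
$$\partial_t^\alpha Z(t)=\int_{-\infty}^t\omega(t-s)\,\{Z(t)-Z(s)\}\,ds.\tag{2.6}$$
In particular, the L1 equations have the form
$$(\kappa_{m,m}+\lambda)V^m=F^m+\sum_{i<m}\kappa_{m,i}V^i,\qquad\kappa_{m,i}\ge0,\quad\kappa_{m,m}=k_1(\tau_m)/\tau_m.\tag{2.7}$$
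By (2.1) and (2.6), the coefficient of $U^m$ in $\delta_t^\alpha U^m$ is at least $\kappa_{m,m}$. So both problems in (2.2) are uniquely solvable.

If $Z$ has constant slope $w$ on an interval starting at $t^\circ$, then on that interval
$$\frac{d}{dt}(\partial_t^\alpha+\lambda)Z(t)=\lambda w+\int_{-\infty}^{t^\circ}\omega(t-s)\,\{w-Z'(s)\}\,ds.\tag{2.8}$$
Also, if $Z$ is fixed up to $t_m$ and is linear on $I_{m+1}$, then $(\partial_t^\alpha+\lambda)Z(t_{m+1})$ increases strictly with the slope on $I_{m+1}$.

We call $F$ an *elementary source at $j$* in either of two cases.

- **Type (a):** $F^m=-\partial_t^\alpha\chi(t_m)$, where $\chi$ is Lipschitz, vanishes outside $I_j$, is concave on $I_j$, and satisfies $\chi'\ge-1$. An example is $\chi=b_j$.
- **Type (b):** $F^j=k_1(\tau_j)$ and $F^m=0$ for $m\ne j$. Here we set $\chi:=0$.

For type (a), $0\le\chi(s)\le t_j-s$ on $I_j$, so (2.6) gives $F^m\ge0$ and $F^j\le\alpha k_1(\tau_j)$. For both types, (2.7) therefore shows that $V\ge0$, that $V=0$ up to $t_{j-1}$, and that
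$$V_j'=\frac{F^j}{k_1(\tau_j)+\lambda\tau_j}\in[0,1],\qquad\text{with }V_j'\le\alpha\text{ for type (a)}.\tag{2.9}$$

### 2.2. Convexity of the L1 solution

The next proof uses the simplest case of the variation-diminishing principle [8]. Log-convexity is a classical source of monotonicity for Volterra equations [4]; for monotonicity on nonuniform meshes, see Feng and Li [3].

**Lemma 2.2 (convexity).** *For an elementary source at $j$, the L1 solution $V$ is nonincreasing and convex on $[t_j,T]$.*

*Proof.* Set $Z:=V+\chi$ and $R:=(\partial_t^\alpha+\lambda)Z$. Then $Z$ is concave on $I_j$, $R(t_j)\ge0$, and $R(t_m)=0$ for $m>j$.

(i) *Monotonicity.* Suppose that $Z$ is nonincreasing on $[t_j,t_m]$ for some $m\ge j$. Then there is $s^*\le t_j$ with $Z'\ge0$ before $s^*$ and $Z'\le0$ on $(s^*,t_m)$. Continue $Z$ beyond $t_m$ by a constant. The corresponding function $R$ becomes
$$\tilde R(t)=\int_0^{t_m}\{\lambda+k(t-s)\}\,Z'(s)\,ds,\qquad t\ge t_m.$$
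Since $\lambda+k$ is log-convex, the ratio
$$q(s):=\frac{\lambda+k(t_{m+1}-s)}{\lambda+k(t_m-s)},\qquad q(t_m):=0,$$
is nonnegative and nonincreasing. Hence $\{q(s)-q(s^*)\}Z'(s)\ge0$, and so $\tilde R(t_{m+1})\ge q(s^*)R(t_m)\ge0$. As $R(t_{m+1})=0$, the true slope satisfies $V'_{m+1}\le0$. Monotonicity follows by induction.

(ii) *Convexity.* Suppose that $Z$ is convex on $[t_j,t_m]$ for some $m\ge j+1$. Continue it beyond $t_m$ with the same slope $w:=V_m'\le0$. By (2.8), the corresponding function $\tilde R$ satisfies, for $t>t_{m-1}$,
$$\tilde R'(t)=\lambda w+Q(t),\qquad Q(t):=\int_{-\infty}^{t_{m-1}}\omega(t-s)\{w-Z'(s)\}\,ds.$$
The function $w-Z'$ is nonpositive before $t_{j-1}$, nondecreasing on $I_j$, and nonnegative on $(t_j,t_{m-1})$. So it is nonpositive before some $s^*\le t_j$ and nonnegative after it.

Since $R(t_{m-1})\ge0=R(t_m)$, there is $t'\in I_m$ with $\lambda w+Q(t')\le0$. For $t>t'$, the ratio $\omega(t-s)/\omega(t'-s)$ lies in $(0,1)$ and decreases in $s$. If $q^*$ is its value at $s^*$, then $Q(t)\le q^*Q(t')$. Therefore
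$$\tilde R'(t)\le(1-q^*)\lambda w\le0\qquad\forall t>t'.$$
Thus $\tilde R(t_{m+1})\le R(t_m)=0$, which means $V'_{m+1}\ge w$. Induction completes the proof. ∎

### 2.3. The first two slopes

**Lemma 2.3.** *For an elementary source at $j<M$, set $H:=V_j'$, $D:=-V'_{j+1}\ge0$ and $\theta:=\theta_{j+1}$. Then $\theta(H+D)\le H$. For type (a), in addition,*
$$D\le(1-H)\{1-(1-\alpha)\theta\}.\tag{2.10}$$

*Proof.* The first assertion is equivalent to $V^{j+1}=H\tau_j-D\tau_{j+1}\ge0$.

For type (a), the function $R$ of the previous proof vanishes at $t_j$ and $t_{j+1}$, and $-Z'\le1-H$ on $I_j$. Integrating (2.8) over $I_{j+1}$ and discarding the term $-\lambda D\le0$ gives
$$D\int_{I_{j+1}}k(t-t_j)\,dt\le(1-H)\int_{I_{j+1}}\{k(t-t_j)-k(t-t_{j-1})\}\,dt.$$
The integral on the left equals $k_1(\tau_{j+1})$, while
$$\int_{I_{j+1}}k(t-t_{j-1})\,dt\ge\tau_{j+1}k(\tau_j+\tau_{j+1})=(1-\alpha)\theta^\alpha k_1(\tau_{j+1}).$$
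Since $\theta^\alpha\ge\theta$, (2.10) follows. ∎

*Proof of Theorem 2.1.* Apply the two lemmas to $V=W_j$. Then $[W_j]_j=H>0$ and $[W_j]_{j+1}=-(H+D)$. The later jumps are nonnegative and sum to at most $D$. Hence
$$1-\sum_{i>j}\theta_i|[W_j]_i|\ge\{H-\theta(H+D)\}+\{1-H-\bar\theta D\}.$$
The first bracket is at least $\max\{0,H-\theta\}$, by Lemma 2.3 and $H+D\le1$. The second is at least $(1-\alpha)^2\max\{1-\bar\theta,\theta\}$, by (2.10) and $H\le\alpha$. This proves (2.5).

The two alternatives in (1.6) give $1-\bar\theta\ge1/(1+\bar\rho)$ and $\theta\ge1/(1+\bar\rho)$, respectively. For $\lambda=0$, (2.6) and (2.9) give $H=\alpha/(2-\alpha)$. ∎

## 3. Stability properties

Let $X$ be a complex Banach space. In this section $\mathcal L$ is any closed operator in $X$ with spectrum in $[0,\infty)$ such that, for every $\varphi\in(0,\pi/2)$,
$$\|(s+\mathcal L)^{-1}\|\le s^{-1}\quad(s>0),\qquad\|(z-\mathcal L)^{-1}\|\le C_\varphi|z|^{-1}\quad(|\arg z|\ge\varphi).\tag{3.1}$$
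Every nonnegative self-adjoint operator in a Hilbert space qualifies, with $C_\varphi=1/\sin\varphi$.

The elliptic operator of (1.3) also satisfies (3.1) in $L_p(\Omega)$. Its semigroup is contractive in $L_p$ and has a Gaussian upper bound [2, Chapters 1 and 3]. For $1\le p<\infty$, a self-adjoint semigroup with such a bound is holomorphic of angle $\pi/2$ in $L_p$ [15], and the spectrum of its generator is independent of $p$ [1]. The first fact gives the second bound in (3.1) for large $|z|$. The second gives it for the remaining $z$, since the spectrum of $\mathcal L$ lies in $(0,\infty)$. The case $p=\infty$ follows from $p=1$ by duality.

Assume (1.5), and set
$$h(t):=\tau^{1/r}(t+\tau)^{1-1/r},\qquad h_j:=h(t_{j-1}).$$
By (1.5), either $t_j\lesssim\tau$ or $\tau_j\le t_j/2$. Hence $t_j\simeq t_{j-1}+\tau$. So for some $C_1\ge1$ and all $t,x\ge0$,
$$\tau_j\le C_1h_j,\qquad h(t)\le h\bigl(t+xh(t)\bigr)\le(1+x)^{1-1/r}h(t),\tag{3.2}$$
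where the last inequality uses $h(t)\le t+\tau$. From now on, sources of type (b) are admitted only if the mesh satisfies (1.4).

**Theorem 3.1 (stability).** *Assume (1.5), (1.6) and (3.1). Let $F$ be an elementary source at $n$, and let $v\in X$. If $U^0=0$ and $\delta_t^\alpha U^m+\mathcal LU^m=F^mv$ for all $m\ge1$, then*
$$\|U^m\|\lesssim h_n^{2-\alpha}(t_m-t_{n-1})^{\alpha-1}\|v\|\qquad\forall m\ge n.$$

On a quasi-graded mesh $h_j\simeq\tau_j$, so superposing sources of type (b) gives the following.

**Corollary 3.2.** *Assume (1.4) and (3.1). If $U^0=0$ and $\delta_t^\alpha U^m+\mathcal LU^m=g^m$ for all $m\ge1$, then*
$$\|U^m\|\lesssim\sum_{j=1}^m\tau_j(t_m-t_{j-1})^{\alpha-1}\|g^j\|.$$

Theorem 3.1 will follow from three lemmas. Fix $n\le m$. All mesh functions below vanish up to $t_{n-1}$ and are considered only up to $t_m$. For $n\le j\le i\le m$, put
$$d_j:=t_m-t_{j-1}+h(t_m),\qquad x_{i,j}:=\frac{t_{i-1}-t_{j-1}}{h_j},\qquad\epsilon:=\frac{\alpha}{3r}.$$
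By (3.2), $d_j\simeq t_m-t_{j-1}+h_j$. If $V$ is the L1 solution for an elementary source at $j$, define its tails by
$$\mathcal T_Y(V):=\sum_{j\le i\le m:\ x_{i,j}\ge Y}|[V]_i|,\qquad Y\ge0.$$

**Lemma 3.3 (decay of the L1 solution).** *Assume (1.5). For $\lambda\ge0$ and an elementary source at $j$,*
$$0\le V^m\lesssim\frac{h_j^{2-\alpha}d_j^{\alpha-1}}{1+\lambda d_j^\alpha},\qquad\mathcal T_Y(V)\lesssim(1+Y)^{\alpha-2}.\tag{3.3}$$

*Proof.* By Lemma 2.2, $\mathcal T_0(V)\le2(H+D)$, where $D:=0$ if $j=M$. Here $H\le1$. Lemma 2.3 gives $D\le1$ for type (a), and $D\le\tau_j/\tau_{j+1}\lesssim1$ for type (b). So $\mathcal T_0(V)\lesssim1$.

Let $Z:=V+\chi$. Replace $t$, $Z$ and $\lambda$ by $(t-t_{j-1})/h_j$, $Z/h_j$ and $\lambda h_j^\alpha$, which leaves slopes unchanged. By (3.2) and (2.9), we now have $t_{j-1}=0$ and
$$\tau_i\le C_1(1+t_{i-1})^{1-1/r}\ \ (i\ge j),\qquad0\le Z\le2C_1,\qquad\lambda Z(t_j)\lesssim1.\tag{3.4}$$
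By convexity, it suffices to prove
$$Z(t_m)\lesssim(1+t_m)^{\alpha-1},\qquad\lambda(1+t_m)Z(t_m)\lesssim1,\qquad|Z'(t\pm)|\lesssim t^{\alpha-2}\ \ (t\ge4C_1).\tag{3.5}$$

Set $P(t):=\int_0^tk(t-s)Z(s)\,ds\ge0$, so that $P'=\partial_t^\alpha Z$. For $t\ge4C_1$ we have $t/4\ge t_j$. Lemma 2.2 then gives $P(t)\ge\frac t4k(t)Z(t/2)$, and hence
$$Z(t)+\tfrac t2|Z'(t\pm)|\le Z(t/2)\lesssim t^{\alpha-1}P(t).\tag{3.6}$$

Let $t_l$ be the first node with $t_l\ge4C_1$. If there is none, (3.5) follows from (3.4) and monotonicity. Otherwise $t_l\lesssim1$ and $P\lesssim1$ on $[0,t_l]$.

For $i>l$ and $t\in I_i$, use (2.8) without the $\lambda$ terms. Its integrand is nonnegative for $s>y:=t_{i-1}/2$, by convexity. Dropping that part and integrating by parts, with $Z\ge0$ and $\omega'<0$, we obtain
$$P''(t)\ge\int_{-\infty}^y\omega(t-s)\{V_i'-Z'(s)\}\,ds\ge-|V_i'|\,k(y)-\omega(y)Z(y)\ge-C\,t_{i-1}^{-2}P(t_{i-1}).$$
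The last step is (3.6) at $t_{i-1}$. Since $P'(t_i)=-\lambda Z(t_i)$, two integrations give
$$P(t)+\lambda(t-t_{i-1})Z(t_i)\le\bigl(1+C\tau_i^2t_{i-1}^{-2}\bigr)P(t_{i-1}),\qquad t\in\bar I_i.\tag{3.7}$$

By (3.4),
$$\sum_{i>l}\tau_i^2t_{i-1}^{-2}\lesssim\int_1^\infty t^{-1-1/r}\,dt\lesssim1.$$
Thus $P\lesssim1$ everywhere, and (3.6) gives the first and third bounds in (3.5).

Summing (3.7) at $t=t_i$ gives $\lambda\sum_{i>l}\tau_iZ(t_i)\lesssim1$. By monotonicity, this yields the second bound when $t_m\ge2t_l$. For $t_m<2t_l$, that bound follows from (3.4). ∎

Next we replace $\lambda$ in (2.2) by a complex number $z$, and write $U(z)$, $V(z)$, $W_j(z)$ and $c_j(z)$. These are rational in $z$, and (2.3) and (2.4) remain valid. Their poles lie in $(-\infty,-k(d_n))$, because $\kappa_{j,j}>k(\tau_j)\ge k(d_n)$ for $n\le j\le m$. Define
$$B(\lambda,\delta):=\bigl\{z:|z-\lambda|\le\delta(\lambda+k(d_n))\bigr\},\qquad\Sigma_\delta:=\bigcup_{\lambda\ge0}B(\lambda,\delta).$$

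**Lemma 3.4 (complex spectral parameter).** *Assume (1.5) and (1.6). There is $\delta\in(0,\frac12)$, with $\delta\gtrsim1$, such that for all $z\in\Sigma_\delta$, all $n\le j\le m$ and every elementary source at $j$,*
$$\sum_{j<i\le m}\theta_i|[W_j(z)]_i|\le1-\tfrac12\mu,\qquad\mathcal T_Y(V(z))\lesssim(1+Y)^{\alpha-2+\epsilon}.\tag{3.8}$$

*Proof.* Let $|V|_*:=\sum_{i\le m}|[V]_i|$, and let $G_\lambda$ map a source to its L1 solution. We first show that
$$|G_\lambda F|_*\le(\lambda+k(d_n))^{-1}|F|_*\qquad\forall\lambda\ge0.\tag{3.9}$$
Since $F=\sum_i[F]_i(t-t_{i-1})_+$, it suffices to take $F=(t-t_{i-1})_+$ with $i\ge n$.

Put $Z:=G_\lambda F$, so that $Z_i'\ge0$. Suppose that $Z$ is convex up to $t_l$ for some $l\ge i$, and continue it beyond $t_l$ with slope $Z_l'$. By (2.8), the function $R:=(\partial_t^\alpha+\lambda)Z-F$ is concave for $t>t_{l-1}$. It vanishes at $t_{l-1}$ and $t_l$, so $R(t_{l+1})\le0$. Hence $Z'_{l+1}\ge Z_l'$, and $Z$ is convex by induction.

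Moreover, $R'(t')=0$ for some $t'\in I_m$, so (2.8) gives $1\ge Z_m'\{\lambda+k(t'-t_{i-1})\}$. As $|Z|_*=Z_m'$, this proves (3.9).

Now $V(z)=V(\lambda)+(\lambda-z)G_\lambda V(z)$. For $z\in B(\lambda,\delta)$ with $\delta\le\frac12$, (3.9) and (3.3) imply
$$|V(z)|_*\le2|V(\lambda)|_*\lesssim1,\qquad|V(z)-V(\lambda)|_*\lesssim\delta.$$
Together with Theorem 2.1, this gives the first bound in (3.8) for small $\delta$.

The function $\log\mathcal T_Y(V(z))$ is subharmonic, unless the tail vanishes identically. We have $\mathcal T_Y\lesssim1$ on $B(\lambda,\frac12)$. On the real radius of this disc to the right of $\lambda$, we have $\mathcal T_Y\lesssim(1+Y)^{\alpha-2}$. The maximum principle in the disc slit along that radius (the two-constants theorem [18, §4.3]) gives
$$\mathcal T_Y(V(z))\lesssim(1+Y)^{(\alpha-2)\varpi(z)},$$
where $\varpi$ is the harmonic measure of the slit.

The slit disc is simply connected, so the tip of the slit is a regular boundary point and $\varpi(z)\to1$ as $z\to\lambda$. All these slit discs are similar. Hence $\varpi\ge1-\epsilon/2$ on $B(\lambda,\delta)$ for some $\delta$ depending only on $\epsilon$. ∎

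The next proof uses slowly varying weights, a familiar device for proving decay of inverse matrices (compare [7]).

**Lemma 3.5 (weighted bound for the amplitudes).** *Under the assumptions of Lemma 3.4, let $z\in\Sigma_\delta$ and let the source be elementary at $n$. Then*
$$\sum_{j=n}^m|c_j(z)|\,\Psi_j\lesssim\Psi_n,\qquad\Psi_j:=h_j^{2-\alpha}d_j^{\alpha-1-\epsilon}.\tag{3.10}$$

*Proof.* For $N\ge1$ set
$$\Phi_j:=\bigl\{\tau^{1/r}(t_{j-1}+N\tau)^{1-1/r}\bigr\}^{2-\alpha}\bigl\{t_m-t_{j-1}+Nh(t_m)\bigr\}^{\alpha-1-\epsilon}.$$
For fixed $N$ one has $\Phi_j\simeq\Psi_j$. For $j\le i\le m$ and $x:=x_{i,j}$,
$$\frac{\Phi_i}{\Phi_j}=\Bigl(1+\frac{xh_j}{t_{j-1}+N\tau}\Bigr)^{(1-1/r)(2-\alpha)}\Bigl(1+\frac{xh_j}{t_m-t_{i-1}+Nh(t_m)}\Bigr)^{1-\alpha+\epsilon}.$$
Both fractions are at most $xN^{-1/r}$, so
$$\Phi_i/\Phi_j\le(1+xN^{-1/r})^3.\tag{3.11}$$
Also $y:=h_i/h_j$ lies in $[1,(1+x)^{1-1/r}]$ by (3.2). Since $3\epsilon\le1/r$,
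$$\Phi_i/\Phi_j\le y^{2-\alpha}(1+x/y)^{1-\alpha+\epsilon}\le y\,(y+x)^{1-\alpha+\epsilon}\le2(1+x)^{2-\alpha-2\epsilon}.$$

Combine this with (3.8) on the blocks $2^l(1+Y)\le1+x_{i,j}<2^{l+1}(1+Y)$, and sum over $l\ge0$. For every elementary source at $j$, we get
$$\sum_{i:\ x_{i,j}\ge Y}|[V(z)]_i|\,\Phi_i\le C(1+Y)^{-\epsilon}\Phi_j,\tag{3.12}$$
with $C$ independent of $N$ and $Y$.

For $V=W_j$, use (3.8) and (3.11) when $x_{i,j}<Y$, and (3.12) otherwise:
$$\sum_{j<i\le m}\theta_i|[W_j(z)]_i|\,\Phi_i\le\Bigl\{(1-\tfrac12\mu)(1+YN^{-1/r})^3+C(1+Y)^{-\epsilon}\Bigr\}\Phi_j.$$
Choose first $Y$ and then $N$ so large that the right-hand side is at most $(1-\frac14\mu)\Phi_j$.

By the formula in (2.9), $[W_i(z)]_i$ has positive real part. So the diagonal coefficients in (2.4) have modulus at least $1$. Take moduli in (2.4), multiply by $\Phi_i$, and sum over $i$. This gives
$$\tfrac14\mu\sum_j|c_j(z)|\,\Phi_j\le\sum_i|[V(z)]_i|\,\Phi_i\lesssim\Phi_n,$$
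by (3.12) with $j=n$ and $Y=0$. ∎

*Proof of Theorem 3.1.* The solution is $U^m(\mathcal L)v$. By (2.3),
$$U^m(z)=V^m(z)-\sum_jc_j(0)W_j^m(z)-g(z),\qquad g(z):=\sum_j\{c_j(z)-c_j(0)\}W_j^m(z).$$
Elementary sources are nonnegative. Induction in (2.7), using the first bound in (3.1), therefore gives
$$\|V^m(\mathcal L)\|\le V^m(0),\qquad|V^m(z)|\le V^m(\operatorname{Re}z)\quad(\operatorname{Re}z\ge0),$$
and likewise for $W_j$. By (3.3), (3.10) and $d_j\le d_n$, the first two terms of $U^m(\mathcal L)$ have norm $\lesssim d_n^\epsilon\Psi_n$.

It remains to bound $g(\mathcal L)$. The rays $\arg z=\pm\delta$ lie in $\Sigma_\delta$, and $\operatorname{Re}z\ge|z|/2$ on them. Put $\xi:=|z|d_n^\alpha$. On these rays, (3.3) gives
$$|W_j^m(z)|\lesssim\frac{\Psi_j\,d_j^\epsilon}{1+|z|d_j^\alpha}\le\Psi_j\,d_n^\epsilon\min\{1,\xi^{-\epsilon/\alpha}\}.$$
By (3.10) and the Schwarz lemma in $B(0,\delta)$,
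$$\sum_j|c_j(z)-c_j(0)|\,\Psi_j\lesssim\Psi_n\min\{\xi,1\}.$$
Hence $|g(z)|\lesssim d_n^\epsilon\Psi_n\min\{\xi,\xi^{-\epsilon/\alpha}\}$.

The rational function $g$ vanishes at $0$ and $\infty$ and has only negative poles. So $g(\mathcal L)=\frac1{2\pi i}\int g(z)(z-\mathcal L)^{-1}dz$ along the two rays [6, Chapter 2]. By (3.1),
$$\|g(\mathcal L)\|\lesssim d_n^\epsilon\Psi_n\int_0^\infty\min\{\xi,\xi^{-\epsilon/\alpha}\}\,\frac{d\xi}{\xi}\lesssim d_n^\epsilon\Psi_n.$$
Finally, $d_n^\epsilon\Psi_n=h_n^{2-\alpha}d_n^{\alpha-1}$ and $d_n\ge t_m-t_{n-1}$. ∎

**Remark 3.6.** For real $z\ge0$, (3.8) is already contained in Theorem 2.1 and Lemma 3.3. Then (2.3), (3.3) and (3.10) bound $|U^m(z)|$ directly. So for self-adjoint $\mathcal L$ the spectral theorem replaces all the complex analysis. For $\mathcal L=0$ only $z=0$ is needed, and Theorem 2.1 shows that (1.6) can be dropped.

## 4. Error estimation for linear subdiffusion equations

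### 4.1. Semi-discretization in time

We discretize (1.3) by
$$\delta_t^\alpha U^m+\mathcal LU^m=f(\cdot,t_m)\ \text{ in }\Omega,\qquad U^m=0\ \text{ on }\partial\Omega,\qquad U^0=u_0.\tag{4.1}$$

**Theorem 4.1 (pointwise-in-time error bound).** *Let $2\le p\le\infty$ and $\sigma>0$. Suppose that the solution $u\in C([0,T];L_p(\Omega))$ of (1.3) satisfies*
$$\|\partial_t^lu(\cdot,t)\|_{L_p(\Omega)}\lesssim t^{\sigma-l},\qquad l=2,3,\quad t\in(0,T].\tag{4.2}$$
*Let the mesh satisfy (1.5) and (1.6), and set $\nu:=1+\sigma-\alpha$. Then (4.1) has a unique solution, and for all $m\ge1$,*
$$\|u(\cdot,t_m)-U^m\|_{L_p(\Omega)}\lesssim\mathcal E^m:=\begin{cases}\tau^\nu\,t_m^{\alpha-1}&\text{if }r<(3-\alpha)/\nu,\\[2pt]\tau^\nu\,t_m^{\alpha-1}\,\{1+\ln(t_m/\tau)\}&\text{if }r=(3-\alpha)/\nu,\\[2pt]\tau^{(3-\alpha)/r}\,t_m^{\sigma-(3-\alpha)/r}&\text{if }r>(3-\alpha)/\nu.\end{cases}\tag{4.3}$$
*For the scalar problem $\partial_t^\alpha u=f(t)$, the same bound holds under (1.5) alone.*

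For $\tau\simeq M^{-r}$, this $\mathcal E^m$ is the quantity in [13, Theorems 4.2 and 5.2]. For $p=2$, (4.2) follows from the regularity assumed there.

*Proof.* Each step of (4.1) inverts $\kappa+\mathcal L$ with some $\kappa>0$, so the solution exists and is unique. Put $e:=u-\Pi u$. The error $E^m:=U^m-u(\cdot,t_m)$ satisfies $E^0=0$ and
$$\delta_t^\alpha E^m+\mathcal LE^m=\partial_t^\alpha e(t_m).$$
The resolvents of $\mathcal L$ in $L_p$ are restrictions of those in $L_2$, so we may work in $X=L_p(\Omega)$.

For $s\in I_n$, let $\chi_s$ be the tent function that vanishes outside $I_n$, is linear on $[t_{n-1},s]$, and equals $t_n-t$ on $[s,t_n]$. It generates a source of type (a). Since $e$ vanishes at the nodes, the Green's function of $-d^2/dt^2$ on each $I_n$ gives
$$e(t)=-\sum_n\int_{I_n}\frac{s-t_{n-1}}{\tau_n}\,\chi_s(t)\,e''(s)\,ds.$$
Insert this into $\partial_t^\alpha e(t_m)=-\int_0^{t_m}\omega(t_m-t)e(t)\,dt$. By Fubini's theorem, the truncation error is a superposition of elementary sources. Theorem 3.1 then yields
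$$\|E^m\|\lesssim\sum_{n=1}^mh_n^{2-\alpha}(t_m-t_{n-1})^{\alpha-1}\int_{I_n}\frac{s-t_{n-1}}{\tau_n}\,\|e''(s)\|\,ds.\tag{4.4}$$

On $I_1$ we have $e''=u''$, so the first term is $\lesssim\tau^\nu t_m^{\alpha-1}$.

On $I_n$, $n\ge2$, the constant $(\Pi u)''$ is the mean of $u''$ weighted by the hat function at $t_{n-1}$. For $n\ge3$ we have $t_{n-2}\simeq t_n$, so
$$\|e''(s)\|\le\int_{t_{n-2}}^{t_n}\|u'''\|\,dt\lesssim h(s)\,s^{\sigma-3},\qquad s\in I_n.$$
For $n=2$ the hat function is at most $t/\tau$. Hence $\|e''(s)\|\lesssim\tau^{\sigma-2}\simeq h(s)s^{\sigma-3}$ in this case too.

With $q:=(3-\alpha)/r$, (4.4) becomes
$$\|E^m\|\lesssim\tau^\nu t_m^{\alpha-1}+\tau^q\int_\tau^{t_m}s^{\nu-q-1}(t_m-s)^{\alpha-1}\,ds.$$
The range $s>t_m/2$ contributes $\lesssim\tau^qt_m^{\sigma-q}$. The rest contributes $\lesssim\tau^qt_m^{\alpha-1}\int_\tau^{t_m}s^{\nu-q-1}ds$. The cases $q>\nu$, $q=\nu$ and $q<\nu$ give (4.3). The last assertion follows from Remark 3.6. ∎

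In particular, if $\tau\simeq M^{-r}$, the global error is $O(M^{-\min\{\sigma r,\,3-\alpha\}})$. The error at times $t_m\gtrsim1$ is $O(M^{-(3-\alpha)})$ whenever $r>(3-\alpha)/\nu$.

### 4.2. Full discretization

Let $S\subset H_0^1(\Omega)$ be a finite element space. Denote its Galerkin operator by $\mathcal L_S$, its $L_2$ projection by $P_S$, and its Ritz projection by $\mathcal R_S$. Let
$$\delta_t^\alpha u_S^m+\mathcal L_Su_S^m=P_Sf(\cdot,t_m),\qquad u_S^0=\mathcal R_Su_0.$$
The next result is [13, Theorem 5.3] without its step-ratio hypothesis.

**Corollary 4.2.** *Assume (1.4), and (4.2) with $p=2$. Set $\varrho:=\mathcal R_Su-u$. Then, in the $L_2(\Omega)$ norm,*
$$\|u(\cdot,t_m)-u_S^m\|\lesssim\mathcal E^m+\|\varrho(t_m)\|+\max_{1\le j\le m}t_j^\alpha\|\delta_t^\alpha\varrho(t_j)\|.$$

*Proof.* Applying $\delta_t^\alpha+\mathcal L_S$ to $u_S^m-\mathcal R_Su(t_m)$ gives $\partial_t^\alpha(P_Se)(t_m)-P_S\delta_t^\alpha\varrho(t_m)$. The operator $\mathcal L_S$ satisfies (3.1) uniformly in $S$. The first source is treated as in Theorem 4.1. For the second, use Corollary 3.2 and
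$$\sum_{j\le m}\tau_j(t_m-t_{j-1})^{\alpha-1}t_j^{-\alpha}\le\int_0^{t_m}(t_m-s)^{\alpha-1}s^{-\alpha}\,ds\lesssim1.\qquad∎$$

## 5. Extension to semilinear equations

Now replace $f$ in (1.3) by $f(x,t,u)$, and the right-hand side of (4.1) by $f(\cdot,t_m,U^m)$.

**Theorem 5.1 (semilinear case).** *Let $u\in C([0,T];L_p(\Omega))$ solve the semilinear problem and satisfy (4.2), where $2\le p\le\infty$. Let the mesh satisfy (1.4), with $M$ sufficiently large.*

*(i) If $f$ is Lipschitz in $u$, uniformly in $(x,t)$, then the scheme has a unique solution, and (4.3) holds.*

*(ii) Let $p=\infty$, and let $f$ be only locally Lipschitz in $u$, uniformly in $(x,t)$. Then the scheme has exactly one solution bounded by $1+\sup_t\|u(\cdot,t)\|_{L_\infty(\Omega)}$, and it satisfies (4.3).*

*Proof.* (i) For large $M$, every $\kappa_{m,m}$ exceeds the Lipschitz constant of $f$. By (3.1), each step is then a contraction problem for $E^m$ in $L_p(\Omega)$.

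The error equation contains the additional source $f(\cdot,t_m,U^m)-f(\cdot,t_m,u(t_m))$. The proof of Theorem 4.1 and Corollary 3.2 give
$$\|E^m\|\lesssim\mathcal E^m+\sum_{j=1}^m\tau_j(t_m-t_{j-1})^{\alpha-1}\|E^j\|.$$
In all three cases of (4.3), $t_j^{1-\alpha}\mathcal E^j$ is nondecreasing in $j$. For $\gamma>0$, let $A:=\max_m\exp(-\gamma t_m)\|E^m\|/\mathcal E^m$. If $\gamma\max_j\tau_j\le1$, then
$$A\lesssim1+A\sup_{t\le T}\,t^{1-\alpha}\int_0^t(t-s)^{\alpha-1}s^{\alpha-1}\exp(-\gamma(t-s))\,ds\lesssim1+\gamma^{-\alpha/2}A.$$
Here we used $\exp(-y)\le y^{-\alpha/2}$. Choosing first $\gamma$ and then $M$ large gives $A\lesssim1$.

(ii) Truncate the last argument of $f$ at $\pm(1+\sup_t\|u(\cdot,t)\|_{L_\infty(\Omega)})$ and apply (i). Since $\max_m\mathcal E^m\to0$, the truncation is inactive for large $M$. ∎

## 6. A counterexample with unbounded step ratios

We finally show that (1.5) alone does not suffice in the parabolic case.

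**Theorem 6.1 (instability).** *Let $r>1+1/\alpha$ and $f=0$. Let $u_0$ be an eigenfunction of $\mathcal L$ with a sufficiently large eigenvalue $\lambda$. There is a mesh satisfying (1.5), with $\tau\simeq M^{-r}\simeq\lambda^{-1/\alpha}$, on which the solution of (4.1) satisfies*
$$\|U^M\|_{L_2(\Omega)}\gtrsim M^{(r-1)(1-\alpha)}\|u_0\|_{L_2(\Omega)}.$$
*All constants are independent of $\lambda$.*

*Proof.* Fix a large constant $\Lambda_0$. Choose an integer $K$ such that $\tau:=TK^{-r}$ gives $\Lambda:=\lambda\tau^\alpha\in[\Lambda_0,2\Lambda_0]$. With $\tau$ as the unit of time, the problem reduces to $\delta_t^\alpha U^m+\Lambda U^m=0$, $U^0=1$.

Take the nodes $T_n:=n^r$ for $0\le n\le K$, together with $T_n+\eta$ for $1\le n<K$, where $0<\eta<1$. This mesh has $M=2K-1$ steps and satisfies (1.5) uniformly in $\eta$.

(i) *The limit $\eta\to0$.* Let $S\in C^1[0,T_K]$ be linear on $[0,1]$, quadratic on each $[T_{n-1},T_n]$, and determined by
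$$S(0)=1,\qquad(\partial_t^\alpha+\Lambda)S(T_n)=0\quad(1\le n\le K).$$
We claim that, for fixed $K$ and $\Lambda$, the derivative $(\Pi U)'$ stays bounded and the polynomial pieces of $\Pi U$ on the long steps converge to those of $S$.

The claim holds up to $T_1$. Suppose that it holds up to $T_n$. Let $w_-:=(\Pi U)'(T_n-)$, and let $w$ be the difference quotient of $U$ over $(T_n,T_n+\eta)$. On that step, $(\Pi U)'=w+O(\eta(1+|w|))$. Before it, $|(\Pi U)'(s)-w_-|\le C(T_n-s)$. Subtracting the equations at $T_n+\eta$ and $T_n$ therefore gives
$$(w-w_-)\,k_1(\eta)=O(\eta(1+|w|)),$$
so $w-w_-\to0$.

The next piece is $\Pi U(T_n)+w(t-T_n)+c\,(t-T_n)(t-T_n-\eta)$. The equation at $T_{n+1}$ is linear in $c$, and the coefficient of $c$ has a positive limit. Hence this piece converges to that of $S$, which proves the claim. It now suffices to bound $|S(T_K)|$ from below.

(ii) *The slopes alternate.* Put $S_n:=S(T_n)$, $s_n:=S'(T_n)$ and $\ell_n:=T_n-T_{n-1}\simeq n^{r-1}$. The $\ell_n$ increase, and $\sum_n\ell_n^{-\alpha}\lesssim1$ because $(r-1)\alpha>1$.

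Let $\bar S$ be the piecewise-linear interpolant of $S$ on $\{T_n\}$, and let $b_j$ be the bubbles of that mesh. Then $S=\bar S-\sum_{j\ge2}c_jb_j$ with $c_j=\frac12(s_j-s_{j-1})$. Hence
$$\Lambda S_n=-\partial_t^\alpha\bar S(T_n)-\sum_{j=2}^nc_j\beta_{n,j},\qquad\beta_{n,j}:=\int_{T_{j-1}}^{T_j}\omega(T_n-s)\,b_j(s)\,ds.\tag{6.1}$$
Since $b_j(s)\le\min\{T_n-s,\ell_n\}$, we have $\sum_j\beta_{n,j}\lesssim\ell_n^{1-\alpha}$. The L1 coefficients satisfy $|\partial_t^\alpha\bar S(T_n)|\lesssim\ell_n^{-\alpha}\max_{0\le j\le n}|S_j|$.

Let $A:=1+\max_n|s_n|$. For large $\Lambda_0$, (6.1) gives
$$\max_{1\le j\le n}|S_j|\lesssim\Lambda^{-1}A\,\ell_n^{1-\alpha}.$$
Now $s_1=S_1-1$, and $s_n+s_{n-1}=2(S_n-S_{n-1})/\ell_n$ for $n\ge2$. Therefore
$$|(-1)^ns_n-1|\lesssim\Lambda^{-1}A\sum_j\ell_j^{-\alpha}\lesssim\Lambda^{-1}A,\qquad n\ge1.$$
So $A\le3$ for large $\Lambda_0$, and $c_j=(-1)^j+O(\Lambda^{-1})$.

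(iii) *The lower bound.* We have
$$\beta_{K,j}=\ell_j^{1-\alpha}\int_0^1y(1-y)\,\omega\Bigl(y+\frac{T_K-T_j}{\ell_j}\Bigr)\,dy.$$
This increases with $j$. Also $\beta_{K,K-1}\le\frac12\beta_{K,K}$, because $\omega(y+1)\le\frac12\omega(y)$ on $(0,1)$. Thus $|\sum_j(-1)^j\beta_{K,j}|\ge\frac12\beta_{K,K}=c_\alpha\ell_K^{1-\alpha}$, with $c_\alpha>0$. By (6.1),
$$\Lambda|S_K|\ge(c_\alpha-C\Lambda^{-1})\,\ell_K^{1-\alpha}-C.$$
Take $\Lambda_0$ large, then $K$ large, and finally $\eta$ small. ∎

**Remark 6.2.** Normalize $\|u_0\|_{L_2(\Omega)}=\lambda^{-1}\simeq\tau^\alpha$. The exact solution is $u=E_\alpha(-\lambda t^\alpha)u_0$, and
$$\partial_t^lu=-\lambda t^{\alpha-l}E_{\alpha,\alpha-l+1}(-\lambda t^\alpha)u_0.$$
These Mittag-Leffler functions are bounded on the negative axis. So (4.2) holds with $\sigma=\alpha$, uniformly in $\lambda$.

The optimal grading $r=(3-\alpha)/\alpha$ exceeds $1+1/\alpha$ and gives $\mathcal E^M=\tau^\alpha$. By Theorem 6.1, the error is nevertheless $\gtrsim M^{(r-1)(1-\alpha)}\mathcal E^M$. Hence Theorem 4.1 is false without (1.6), for every $\alpha\in(0,1)$.

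## 7. Conclusion

The backward L2 method attains the pointwise-in-time error bounds of [13] on every quasi-graded mesh, in all norms from $L_2(\Omega)$ to $L_\infty(\Omega)$. For linear problems, an upper bound on the steps and an arbitrary one-sided bound on their ratios are sufficient. If no restriction is placed on the ratios, the method can be unstable.
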